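\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\bw}{\bar W}
\newcommand{\bu}{\bar u}
\newcommand{\bt}{\bar\theta}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\av}[1]{\langle #1\rangle_\alpha}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assum}[theo]{Assumption}

\title[The resonant Riemann problem for viscous balance laws]{Time-asymptotic behavior of the resonant Riemann problem for general $n\times n$ viscous balance laws}
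\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-time behavior of weakly nonlinear flows past a localized source for a general genuinely nonlinear $n\times n$ hyperbolic-parabolic system in which one characteristic speed vanishes. Under an explicit nondegeneracy condition, the solution with Riemann-type data is global and converges to a steady wave superposed with outgoing shifted viscous shocks and rarefactions. The data need not resemble this pattern. The flow chokes when the principal eigenvalue of a Schr\"odinger operator exceeds the fluxes supplied by both end states. Such patterns were described for shallow water over a ridge by Houghton-Kasahara \cite{HK} in 1968, and the resonance behind them was analyzed by Liu \cite{Liu87} and Hsu-Liu \cite{HL} for scalar models. Our proof is an energy method with weights and shifts. The resonant field carries its own weight, built from a positive supersolution of the forced Burgers equation linearized at the steady wave.
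\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We study the $n\times n$ system of viscous balance laws
\begin{equation}\label{sys}
\partial_\tau h(Z)+\px f(Z)=\de\,\px\bigl(\mathcal B(Z)\px Z\bigr)+\de^2G(x,Z),\qquad x\in\R,
\end{equation}
where $Z$ is close to $0\in\R^n$ and $\de>0$ is small. All coefficients are smooth, and $G=0$ for $|x|\ge1$. We make three assumptions.
\begin{itemize}
\item[(H1)] There is a splitting $Z=(Z^I,Z^{II})\in\R^{n-r}\times\R^r$, $1\le r\le n$, such that $(h(Z)-h(0))^I=Z^I$ and $\mathcal B=\operatorname{diag}(0,\mathcal B_{22})$. The matrix $h'$ is invertible, and we put
\[
A=(h')^{-1}f',\qquad B=(h')^{-1}\mathcal B=\operatorname{diag}(0,B_{22}).
\]
There is a smooth symmetric positive definite $S=\operatorname{diag}(S_{11},S_{22})$ such that $SA$ is symmetric and $S_{22}B_{22}$ has positive definite symmetric part.
\item[(H2)] The eigenvalues $\lambda_1<\dots<\lambda_n$ of $A(0)$ are simple and genuinely nonlinear. None of them is an eigenvalue of the block $A_{11}(0)$.
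\item[(H3)] One field is resonant: $\lambda_p=0$ for some $1\le p\le n$.
\end{itemize}
Assumption (H1) is a normal form of Kawashima-Shizuta type \cite{KS}, and it allows physical viscosities. One example is the shallow water system over a ridge of profile $\de^2\zeta$,
\begin{equation}\label{sw}
\begin{cases}
\partial_\tau\rho+\px(\rho U)=0,\\
\partial_\tau(\rho U)+\px\bigl(\rho U^2+\frac12\rho^2\bigr)=\de\nu\,\px(\rho\,\px U)-\de^2\rho\,\zeta'(x),
\end{cases}
\end{equation}
near the critical state $\rho=U=1$, with any fixed $\nu>0$. Another is barotropic flow through a nozzle near a sonic state.

By (H3), the source of size $\de^2$ produces a response of size $\de$. With the powers of $\de$ in \eqref{sys}, nonlinearity, viscosity and source all act on the time scale $1/\de$. We therefore put $Z=\de W$ and $t=\de\tau$, and obtain
\begin{equation}\label{eqW}
\begin{split}
\cP(W):={}&W_t+\de^{-1}A(\de W)W_x-B(\de W)W_{xx}\\
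&-\de\,q(\de W)(W_x,W_x)-g(x,\de W)=0.
\end{split}
\end{equation}
Here $g=(h')^{-1}G$, and $q(Z)$ is a bilinear map with $q^I=0$. The initial value is
\begin{equation}\label{data}
W(0,x)=W_{\rm in}(x)+\psi(x),\qquad \psi\in H^2(\R),
\end{equation}
where $W_{\rm in}$ is any smooth function that equals constants $W_\pm\in\R^n$ for large $\pm x$. We ask which steady flow forms over the source as $t\to\infty$, and which waves are sent to infinity. The answer is expressed through a scalar equation.

\medskip\noindent
\textbf{Steady solutions of the forced Burgers equation.}
Let $r_i(Z)$, $l_i(Z)$ be right and left eigenvectors of $A(Z)$ with $\nabla\lambda_i\cdot r_i=l_ir_i=1$. When $\lambda_i,\nabla\lambda_i,r_i,l_i$ have no argument, they are evaluated at $0$. We write $A_0=A(0)$, $B_0=B(0)$, and
\[
b_{ij}=l_iB_0r_j,\qquad b_i=b_{ii},\qquad b=b_p.
\]
By (H2), $r_i^{II}\neq0$. Hence $b_i=(r_i\cdot S(0)B_0r_i)/(r_i\cdot S(0)r_i)>0$. We also define
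\begin{gather*}
m_i=\sum_{k<i}(l_kW_+)r_k+\sum_{k>i}(l_kW_-)r_k,\qquad c_i=\nabla\lambda_i\cdot m_i,\qquad u_\pm=l_pW_\pm+c_p,\\
V(x)=-\int_{-\infty}^xl_p\,g(x',0)\,dx',\qquad V_\pm=V(\pm\infty).
\end{gather*}
To leading order, the rescaled $p$-th characteristic speed solves
\begin{equation}\label{fB}
u_t+uu_x=bu_{xx}-V'(x),\qquad u(t,\pm\infty)=u_\pm.
\end{equation}
The Hopf-Cole substitution $u=-2b\theta_x/\theta$ turns \eqref{fB} into $2b\theta_t=H\theta$, where $H=2b^2\px^2+V$. Steady solutions with flux $\frac12u^2+V-bu_x=J$ correspond to positive solutions of $H\theta=J\theta$. Three values of the flux compete:
\begin{gather*}
J_c=\sup_{\|\theta\|_{L^2}=1}\int\bigl(V\theta^2-2b^2\theta_x^2\bigr)dx\ \ge\ \max(V_-,V_+),\\
J_-=V_-+\tfrac12\max(u_-,0)^2,\qquad J_+=V_++\tfrac12\min(u_+,0)^2.
\end{gather*}
From now on $J=\max(J_c,J_-,J_+)$. Our nondegeneracy condition is
\begin{equation}\label{ND}
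\text{exactly one of $J_c,J_-,J_+$ equals $J$,}\qquad\text{and}\qquad J>\max(V_-,V_+).
\end{equation}
Let $k_\pm=\sqrt{2(J-V_\pm)}$. We select a positive solution $\bt$ of $H\bt=J\bt$, and with it a steady solution $\bu=-2b\bt'/\bt$ with limits $\kappa_\pm=\bu(\pm\infty)$.
\begin{itemize}
\item \emph{Choked case}, $J=J_c$. Then $J$ lies above the essential spectrum of $H$, and $\bt$ is the ground state. We have $(\kappa_-,\kappa_+)=(-k_-,k_+)$.
\item \emph{Supersonic case}, $J=J_-$. Then $\bt$ is the solution that decays at $+\infty$. We have $(\kappa_-,\kappa_+)=(k_-,k_+)$ and $\kappa_-=u_-$.
\item \emph{Subsonic case}, $J=J_+$. Then $\bt$ is the solution that decays at $-\infty$. We have $(\kappa_-,\kappa_+)=(-k_-,-k_+)$ and $\kappa_+=u_+$.
\end{itemize}
In the last two cases $J>J_c$, so $\bt$ has no zero and grows exponentially at the other end.

For a ridge or a throat, $V_\pm=0$ and $\int V>0$. Wide test functions then show that $J_c>0$. In that situation \eqref{ND} holds for every $(u_-,u_+)$ outside three half-lines.

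\medskip\noindent
\textbf{The resonance problem.}
In 1968, Houghton-Kasahara \cite{HK} computed the flow of a uniform stream over a ridge and matched it with a steady state and outgoing bores. Their diagram is a basic tool of hydraulics \cite{Baines}. The formal reduction of such flows to one forced equation is also classical, see Grimshaw-Smyth \cite{GS} for the dispersive case.

Liu \cite{Liu79} developed the theory of inviscid balance laws with a localized source when no characteristic speed vanishes. At resonance this theory breaks down, because waves of the $p$-th family need not leave the source. Li-Liu \cite{LL} constructed the candidates for the asymptotic states. The related Riemann problem with a concentrated source was solved by Isaacson-Temple \cite{IT} and Goatin-LeFloch \cite{GL}. For scalar models, Liu \cite{Liu87} analyzed the resonant dynamics in the inviscid case, and Hsu-Liu \cite{HL} studied the steady states and their stability in the viscous case.

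For systems, the dynamical results that we know start near a given transonic flow. Inviscid flows near a transonic shock were studied by Liu \cite{Liu82}, Lien \cite{Lien}, Ha-Yang \cite{HY} and Rauch-Xie-Xin \cite{RXX}. In 2026, Ohnawa-Suzuki \cite{OS} proved the asymptotic stability of steady transonic nozzle flows, both smooth and with a shock. Viscous steady nozzle flows were constructed by Hong-Hsu-Liu \cite{HHL}. To our knowledge, it has not been proved for any viscous system that a near-sonic stream chokes and resolves into the predicted waves.

\medskip\noindent
\textbf{Composite waves without a source.}
The patterns that we need contain both shocks and rarefactions. When $G=0$, Kang-Vasseur-Wang \cite{KVW} proved the stability of such a superposition for the barotropic Navier-Stokes equations, using the method of $a$-contraction with shifts \cite{KV17,KV21}. Meng \cite{Meng} extended this to the two extremal families of a general $n\times n$ system with positive definite viscosity. These works have neither a steady wave nor several waves in the same family.

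\medskip\noindent
\textbf{Result of the paper.}
By a \emph{pattern} we mean a finite list of waves $\al$, ordered from left to right, whose end states $W_\al^\pm$ form a chain from $W_-$ to $W_+$. One of them, labeled $\al=0$, is a steady solution $\Phi_0$ of \eqref{eqW}. Each of the others is a viscous shock $\Phi_\al(x-s_\al t)$ of \eqref{eqW} without source, or a centered rarefaction $\mathbf R_\al(x/t)$ of $W_t+\de^{-1}A(\de W)W_x=0$. We write $\cS$ for the set of shocks.

\begin{theo}\label{thm}
Assume \textup{(H1)--(H3)}, and let $W_\pm\in\R^n$ satisfy \eqref{ND}. For small $\de$ there is a pattern that consists of
\begin{itemize}
\item[1)] an $i$-wave with jump $l_i(W_+-W_-)\,r_i+O(\de)$ for each $i\ne p$,
\item[2)] a $p$-wave moving to the left with jump $(\kappa_--u_-)r_p+O(\de)$, which is absent in the supersonic case,
\item[3)] a steady wave $\Phi_0=m_p+(\bu-c_p)r_p+O(\de)$,
\item[4)] a $p$-wave moving to the right with jump $(u_+-\kappa_+)r_p+O(\de)$, which is absent in the subsonic case.
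\end{itemize}
For every $W_{\rm in}$ with end states $W_\pm$ there are $\de_0,\ep_0>0$ with the following property. If $0<\de\le\de_0$ and $\|\psi\|_{H^2}\le\ep_0$, then \eqref{eqW}--\eqref{data} has a unique global solution with $W-W_{\rm in}\in C([0,\infty);H^2)$. There are $C^1$ functions $X_\al$, $\al\in\cS$, such that, as $t\to\infty$,
\begin{equation}\label{conv}
\sup_{x\in\R}\Bigl|W(t,x)-W_--\sum_\al\bigl(\mathbf W_\al(t,x)-W_\al^-\bigr)\Bigr|\to0,\qquad \dot X_\al(t)\to s_\al.
\end{equation}
Here $\mathbf W_\al$ is $\Phi_0(x)$, $\Phi_\al(x-X_\al(t))$ or $\mathbf R_\al(x/t)$, according to the type of the wave.
\end{theo}

\noindent
\textit{Remark.} In particular, $W(t,\cdot)\to\Phi_0$ locally uniformly, and $\Phi_0$ depends on the data only through $W_\pm$. No smallness is imposed on $W_{\rm in}$ or $G$, and the resonant family is arbitrary.

The theorem concerns the weakly nonlinear regime: $\de_0$ depends on the system and on $W_{\rm in}$. For \eqref{sw} it is not claimed to be uniform as $\nu\to0$. We do not treat the cases excluded by \eqref{ND}. In those cases a shock has zero speed to leading order, or an end state of the steady wave is sonic. The latter occurs for an open set of data when $V$ is a monotone step.

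\begin{prop}\label{prop sw}
Let $\zeta\in C_c^\infty(-1,1)$ satisfy $\int\zeta>0$, and define $k>0$ by
\[
k^2=\sup_{\|\theta\|_{L^2}=1}\int\bigl(\tfrac32\zeta\theta^2-\nu^2\theta_x^2\bigr)dx.
\]
Consider \eqref{sw} with the uniform initial state $\rho=1$, $U=1+\de F$, where $|F|\ne k$. For small $\de$ the solution is global and converges to a pattern in the sense of \eqref{conv}.

If $|F|<k$, the steady wave has Froude number $1-\de k+O(\de^2)$ upstream and $1+\de k+O(\de^2)$ downstream, and a bore with amplitude of order $\de$ travels away on each side. If $|F|>k$, both Froude numbers are $1+\de F+O(\de^2)$, and all moving waves have amplitude $O(\de^2)$.
\end{prop}

\noindent
\textit{Remark.} As $\nu\to0$, $k^2\to\frac32\max\zeta$. This is the transcritical band of hydraulic theory for a low ridge. The appendix contains the proof, and it also checks the hypotheses for nozzle flow.

\medskip\noindent
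\textbf{Structure of the paper.}
In section \ref{sec prelim} we construct the pattern, the weight and the shifts. Section \ref{sec proof} derives Theorem \ref{thm} from three propositions: the large-time behavior of \eqref{fB}, the approximation of the system by Burgers equations on bounded time intervals, and an a priori estimate near the pattern that is uniform in $\de$. The a priori estimate is proved in section \ref{sec energy}, and the other two propositions in section \ref{sec finite}.

\medskip\noindent
\textbf{Weights and shifts.}
The steady solution $\bu$ need not be monotone, and it cannot be shifted. Where $\bu'<0$, the $L^2$ norm of a perturbation can grow. We remove this growth with a weight $1/y$, where $y$ is a strict supersolution of the linearization of \eqref{fB} that is bounded above and below. Weights of this kind are familiar from general relative entropy inequalities \cite{MMP}.

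This weight varies by an amount of order one and need not be monotone. If it multiplied all components of the perturbation, the fast fields would produce terms of size $1/\de$ with no sign. We therefore weight the characteristic components separately, as Goodman did for a single shock \cite{Goodman}. The viscous and cubic terms that couple different components then lose their cancellations. We remove the viscous ones with a compensating term of Kawashima's type \cite{Kaw,HZ}. We control the cubic ones with a potential for approaching waves, in the spirit of \cite{BB}, applied to energy densities.

What remains is one scalar quadratic form for each family. Its shocks are treated as in \cite{KV17,KV21,KVW,Meng}, with a shift and the following inequality. It is the spectral gap of the Legendre operator, see \cite{KV21}.

\begin{lemm}\label{Legendre}
If $\int_{-1}^1\varphi\,ds=0$, then $\int_{-1}^1\varphi^2\,ds\le\frac12\int_{-1}^1(1-s^2)|\varphi'|^2\,ds$.
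\end{lemm}

\noindent
\textbf{Notations.}
We write $\|\cdot\|$ for the norm of $L^2(\R)$. Constants $C,c>0$, and those implied by $O(\cdot)$, depend on the system and on $W_\pm$. They do not depend on $\de$, on the strengths of the waves, or on the parameters $N,T$ introduced below. In section \ref{sec finite} they may also depend on $W_{\rm in}$, and a constant $C_T$ may depend on $W_{\rm in}$ and $T$. We put
\[
Q(W)=\de^{-1}\bigl(A(\de W)-A_0\bigr).
\]
On bounded sets, $Q'=A'(0)+O(\de)$, and the higher derivatives of $Q$ are $O(\de)$.

\section{Preliminaries}\label{sec prelim}
We fix a small $\gamma>0$, depending on the system and on $W_\pm$. In particular, $\gamma<k_\pm/b$ and $\gamma<1/b_i$ for all $i$. Let $\cX$ be the Banach algebra of $C^4$ functions $\varphi$ with finite norm
\[
\|\varphi\|_{\cX}=\|\varphi\|_{L^\infty}+\sum_{k=1}^4\|e^{\gamma|x|}\px^k\varphi\|_{L^\infty}.
\]
Composition with a smooth function is Lipschitz on bounded subsets of $\cX$.

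\subsection{Steady wave}
Since $V$ is constant for $\pm x\ge1$, we have $\bu\in\cX$. The equation $\bu y-by'=\varphi$ can be written $(\bt^2y)'=-\varphi\bt^2/b$. We solve it by
\begin{equation}\label{inverse}
y=\frac1{b\bt^2}\int_x^\infty\varphi\bt^2\quad\text{(supersonic)},\qquad
y=-\frac1{b\bt^2}\int_{-\infty}^x\varphi\bt^2\quad\text{(subsonic)}.
\end{equation}
In the choked case we require $\int\varphi\bt^2=0$, and then the two formulas agree. Because $\gamma<k_\pm/b$, the map $\varphi\mapsto y$ is bounded in $\cX$ in all three cases.

\begin{lemm}\label{steady}
Let $m\in\operatorname{span}\{r_j:j\ne p\}$ be close to $m_p$. Let $J'$ be close to $J$, with $J'=J$ in the choked case. For small $\de$, \eqref{eqW} has a steady solution $\Phi_0\in\cX$, continuous in $(m,J')$, such that
\[
\Phi_0=m+(\bu_{J'}-\nabla\lambda_p\cdot m)\,r_p+O(\de)\quad\text{in }\cX.
\]
Here $\bu_{J'}=\bu+O(|J'-J|)$ in $\cX$ is a steady solution of the equation in \eqref{fB} with flux $J'$.
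\end{lemm}

\begin{proof}
We write $W=m+Y$ and integrate the steady form of \eqref{sys} once. It suffices to solve
\begin{equation}\label{ode}
\begin{gathered}
h'(0)^{-1}\mathcal B(\de W)Y'=\de^{-1}A_0Y+K(W,\de)-\Pi,\\
\Pi=\pi r_p+h'(0)^{-1}\int_{-\infty}^xG(x',\de W)\,dx',
\end{gathered}
\end{equation}
where $\pi\in\R$ is a constant of integration, and
\[
K(W,\de)=\de^{-2}h'(0)^{-1}\bigl(f(\de W)-f(0)-\de f'(0)W\bigr)
\]
is smooth up to $\de=0$. The first $n-r$ equations in \eqref{ode} are algebraic. By (H2) and the implicit function theorem, they give $Y^I=-A_{11}^{-1}A_{12}Y^{II}+\de F_1$. The remaining equations become
\[
(Y^{II})'=\de^{-1}\mathsf MY^{II}+F_2,\qquad \mathsf M=B_{22}^{-1}\bigl(A_{22}-A_{21}A_{11}^{-1}A_{12}\bigr).
\]
The blocks are evaluated at $0$, and $F_1,F_2$ are smooth functions of $(Y^{II},\Pi,m,\de)$.

An eigenvalue $\mu$ of $\mathsf M$ corresponds to a solution of $A_0Y=\mu B_0Y$ with $Y^{II}\ne0$. If $\mu\neq0$ were purely imaginary, the imaginary part of $Y^*S(0)A_0Y=\mu Y^*S(0)B_0Y$ would contradict (H1). The kernel of $\mathsf M$ is spanned by $r_p^{II}$. The linear form $Y^{II}\mapsto l_pB_0Y$ vanishes on the range of $\mathsf M$ because $l_pA_0=0$, and it equals $b\neq0$ at $r_p^{II}$. Hence we can decompose
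\[
Y^{II}=(u-\nabla\lambda_p\cdot m)\,r_p^{II}+z,\qquad z\in\operatorname{range}\mathsf M,
\]
and the restriction $\mathsf M_1$ of $\mathsf M$ to its range has no eigenvalue on the imaginary axis. The system now reads
\[
bu'=F_3(u,z,\Pi,m,\de),\qquad (\de\px-\mathsf M_1)z=\de F_4(u,z,\Pi,m,\de),
\]
with $F_3,F_4$ smooth. Applying $l_p$ to \eqref{ode} shows that
\[
F_3(u,0,\Pi,m,0)=l_pK(W,0)-l_p\Pi,\qquad W=m+(u-\nabla\lambda_p\cdot m)r_p.
\]
Since $A_0r_p=0$, the $u$-derivative of $l_pK(W,0)$ is $l_ph'(0)^{-1}f''(0)(W,r_p)=\nabla\lambda_p\cdot W=u$. So $l_pK(W,0)=\frac12u^2+K_0(m)$.

The operator $(\de\px-\mathsf M_1)^{-1}$ is the convolution with a kernel bounded by $C\de^{-1}e^{-c|x|/\de}$. It is therefore bounded on $\cX$, uniformly in $\de$. For $u$ in a ball of $\cX$, the equations for $(z,\Pi)$ are a contraction with constant $O(\de)$. They give $z=O(\de)$ and $l_p\Pi=\pi-V+O(\de)$, and both remainders have Lipschitz constants $O(\de)$. With $\tilde J=\pi-K_0(m)$, we are left with
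\[
bu'=\tfrac12u^2+V-\tilde J+\de\mathcal F_\de(u,m,\tilde J),
\]
where $\mathcal F_\de$ takes values in $\cX$ and is bounded and Lipschitz uniformly in $\de$. For $y=u-\bu$, this is
\[
\bu y-by'=\tilde J-J-\tfrac12y^2-\de\mathcal F_\de.
\]
In the supersonic and subsonic cases we take $\tilde J=J'$. By \eqref{inverse}, we obtain a contraction for small $y\in\cX$. In the choked case we add the condition that the right-hand side is orthogonal to $\bt^2$, and we obtain a contraction for the small pair $(y,\tilde J-J)$. The fixed point is Lipschitz in the parameters, and it is within $O(\de)$ of the fixed point for $\de=0$, which defines $\bu_{J'}$.
\end{proof}

\subsection{Viscous shock waves and approximate rarefaction waves}
Let $W^-$ and $\varsigma$ range over bounded sets. We denote by $\de\Psi_i(\varsigma,W^-)$ the $i$-th Lax curve through $\de W^-$. For $\varsigma=2\sigma>0$ it gives the rarefaction across which $\lambda_i$ increases by $2\de\sigma$. For $\varsigma=-2\sigma<0$ it gives the shock whose speed in the variables $(t,x)$ is
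\[
s=\de^{-1}\lambda_i(\de W^-)-\sigma.
\]
The function $\Psi_i$ is continuous, and $\Psi_i(\varsigma,W^-)=W^-+\varsigma r_i+O(\de|\varsigma|)$. We call $\sigma$ the strength of the wave.

Weak profiles go back to Majda-Pego \cite{MP} and Pego \cite{Pego}. We need their expansion in the following form, which is uniform as $\sigma\to0$.

\begin{lemm}\label{shock}
For small $\de$, the shock from $W^-$ to $\Psi_i(-2\sigma,W^-)$ has a viscous profile $\Phi$ with
\[
\Bigl|\px^k\Bigl(\Phi+\sigma\tanh\frac{\sigma x}{2b_i}\,r_i\Bigr)\Bigr|\le C\de\,\sigma^{k+1}e^{-\gamma\sigma|x|},\qquad 1\le k\le4.
\]
\end{lemm}

\begin{proof}
Put $\Phi=W^-+\sigma Y(\sigma x)$. The integrated profile equation for $Y$ has the form \eqref{ode} with $m=0$ and $\Pi=0$. The base point is $\de W^-$, the small parameter is $\de\sigma$, and $A_0$ is replaced by $A-\lambda_i$ at the base point. To leading order, $K=\frac12(h')^{-1}(f''-\lambda_ih'')(Y,Y)+Y$. By (H2), the reduction in the previous proof applies. It gives
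\[
Y=(u-1)r_i+O(\de),\qquad b_iu'=\tfrac12(u^2-1)+\de\mathcal F_\de(u)\qquad\text{in }\cX.
\]
The linearization at $-\tanh(x/2b_i)$ has a bounded right inverse on $\cX$, normalized to vanish at $x=0$. A contraction gives $u=-\tanh(x/2b_i)+O(\de)$ in $\cX$. The two limits of $\de\Phi$ satisfy the Rankine-Hugoniot relation with $\de W^-$ at the prescribed speed. So they are $\de W^-$ and $\de\Psi_i(-2\sigma,W^-)$.
\end{proof}

We smooth the rarefactions as in Matsumura-Nishihara \cite{MN}. A \emph{smooth fan} with offset $x_0$ is a solution of
\begin{equation}\label{fan}
\varrho_t+\varrho\varrho_x=0,\qquad \varrho(0,x)=\varrho_-+\sigma+\sigma\tanh(x-x_0).
\end{equation}
Let $\xi$ be the foot of the characteristic through $(t,x)$, and let $\chi=\sigma\operatorname{sech}^2(\xi-x_0)$. Then $\varrho_x=\chi/(1+t\chi)$ and $|\px^k\varrho|\le C_k\chi(1+t\chi)^{-k-1}$ for $k\ge2$. It follows that, for $k\ge2$,
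\begin{equation}\label{fan est}
0<\varrho_x\le\min(\sigma,t^{-1}),\qquad|\px^k\varrho|\le C_k\varrho_x,\qquad\|\px^k\varrho\|_{L^1\cap L^\infty}\le C_kt^{-1}.
\end{equation}
Moreover, $\varrho_x\le C\sigma e^{-2\operatorname{dist}(x,I)}$, where $I=x_0+t[\varrho_-,\varrho_-+2\sigma]$.

We take $\varrho_-=\de^{-1}\lambda_i(\de W^-)$ and define the approximate rarefaction
\[
R=\Psi_i(\varrho-\varrho_-,W^-).
\]
It solves $R_t+\de^{-1}A(\de R)R_x=0$. Its uniform distance to the centered rarefaction tends to $0$ as $t\to\infty$, see \cite{MN}.

\subsection{Construction of the pattern}
\begin{lemm}\label{pattern}
For small $\de$ there is a pattern with properties \textup{1)--4)} of Theorem \ref{thm}. The expansion in \textup{3)} holds in $\cX$. The speeds of the wave in \textup{2)} are at most $-c$, and those of the wave in \textup{4)} are at least $c$.
\end{lemm}

\begin{proof}
We follow the Lax curves of the families $1,\dots,p$ from $W_-$ and require that we arrive at $\Phi_0(-\infty)$. We then follow the curves of the families $p,\dots,n$ from $\Phi_0(+\infty)$ and require that we arrive at $W_+$. Let $\varsigma_L,\varsigma_R$ be the parameters of the two $p$-waves. Up to continuous terms of size $O(\de)$, these $2n$ equations are
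\begin{align*}
W_-+\sum_{i<p}\varsigma_ir_i+\varsigma_Lr_p&=m+\bigl(\kappa_-(J')-\nabla\lambda_p\cdot m\bigr)r_p,\\
W_+-\sum_{i>p}\varsigma_ir_i-\varsigma_Rr_p&=m+\bigl(\kappa_+(J')-\nabla\lambda_p\cdot m\bigr)r_p,
\end{align*}
where $\kappa_\pm(J')=\operatorname{sign}(\kappa_\pm)\sqrt{2(J'-V_\pm)}$. We impose $J'=J$ in the choked case, $\varsigma_L=0$ in the supersonic case, and $\varsigma_R=0$ in the subsonic case. This leaves $2n$ unknowns.

The components $i\ne p$ are linear. They give $m=m_p$ and $\varsigma_i=l_i(W_+-W_-)$. The $p$-components are then solved by $J'=J$, $\varsigma_L=\kappa_--u_-$ and $\varsigma_R=u_+-\kappa_+$. This solution is nondegenerate because $d\kappa_\pm/dJ'\ne0$. By Brouwer's theorem, the exact equations have a solution at distance $O(\de)$.

If the left $p$-wave is present, then $\kappa_-=-k_-$ and $J_-<J$, so $u_-<k_-$. Up to $O(\de)$, this wave is a rarefaction with speeds at most $-k_-$, or a shock with speed $(u_--k_-)/2<0$. The argument for the right $p$-wave is symmetric.
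\end{proof}

We fix such a pattern and delete the moving waves of strength zero. Let $i(\al)$ be the family of the wave $\al$ and $\sigma_\al$ its strength, with $i(0)=p$ and $\sigma_0=1$. The strengths are bounded above, but they may be arbitrarily small.

\subsection{Construction of the superposition wave, the weight and the shifts}
We attach to each wave a function $\bw_\al$, a location $I_\al$, a slope $d_\al$, a density $\omega_\al$ and a velocity $\vartheta_\al$.
\begin{itemize}
\item For the steady wave, $\bw_0=\Phi_0$, $I_0=\{0\}$, $d_0=\bu'$, $\omega_0=e^{-\gamma|x|}$, $\vartheta_0=0$.
\item For an $i$-shock at the position $X_\al(t)$, $\bw_\al=\Phi_\al(x-X_\al)$, $I_\al=\{X_\al\}$, $\vartheta_\al=\dot X_\al$, and
\[
d_\al=-\frac{\sigma_\al^2}{2b_i}\operatorname{sech}^2\frac{\sigma_\al(x-X_\al)}{2b_i},\qquad\omega_\al=\sigma_\al^2e^{-\gamma\sigma_\al|x-X_\al|}.
\]
\item For a rarefaction with a chosen offset, $\bw_\al=R$, $I_\al=I$, $d_\al=\omega_\al=\varrho_x$, $\vartheta_\al=\varrho$.
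\end{itemize}
The preceding results give, for $1\le\ell\le\infty$ and $L\ge0$,
\begin{gather}
\px\bw_\al=d_\al r_{i(\al)}+O(\de\omega_\al),\qquad|d_\al|+\sum_{k=1}^4|\px^k\bw_\al|\le C\omega_\al,\label{w1}\\
\pt\bw_\al=-\vartheta_\al\px\bw_\al,\qquad\pt\omega_\al=-\px(\vartheta_\al\omega_\al),\label{w2}\\
\|\omega_\al\|_{L^\ell(\{\operatorname{dist}(x,I_\al)\ge L\})}\le C\sigma_\al e^{-\gamma\sigma_\al L}.\label{w3}
\end{gather}
We define the superposition wave and the total densities by
\[
\bw=W_-+\sum_\al(\bw_\al-W_\al^-),\qquad\Omega_i=\sum_{i(\al)=i}\omega_\al,\qquad\omega=\sum_i\Omega_i.
\]

We now construct the weight. Let $\phi=\phi_0+\tanh(\gamma x/2)$. We take $\phi_0=2$ in the supersonic case and $\phi_0=-2$ in the subsonic case. In the choked case we choose $\phi_0\in(-1,1)$ so that $\int\phi\bt^2=0$. From now on, $y\in\cX$ is the function given by \eqref{inverse} with $\varphi=\phi$. Thus
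\begin{equation}\label{weight}
\bu y-by'=\phi,\qquad\phi'\ge c\,\omega_0,\qquad c\le y\le C.
\end{equation}
To check the lower bound, note that $y>0$ by \eqref{inverse}. In the choked case one uses the first formula where $\phi\ge0$ and the second where $\phi\le0$. The limits $y(\pm\infty)=\phi(\pm\infty)/\kappa_\pm$ are positive as well.

We put $y_p=y$, $y_i=1$ for $i\ne p$, and $a_i=1/y_i$. The perturbation, its characteristic components and their weighted versions are
\[
w=W-\bw,\qquad w_i=l_i(\de\bw)\,w,\qquad v_i=a_iw_i.
\]
For $\al\in\cS$ we have $\int|d_\al|=2\sigma_\al$, and we write $\av{\varphi}=(2\sigma_\al)^{-1}\int|d_\al|\varphi$. The shock positions are defined by
\begin{equation}\label{shift}
\dot X_\al=s_\al+M\av{v_{i(\al)}},\qquad\al\in\cS,\qquad M=2\max(1,\sup y).
\end{equation}
For a given solution $W$, the right-hand sides are continuous in $t$, Lipschitz in $(X_\al)$, and bounded. So \eqref{shift} has a unique $C^1$ solution for as long as $W$ exists. Finally, we set
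\begin{equation}\label{diss}
\cD_0=\|w_x\|^2+\int\omega|w|^2,\qquad\cD_1=\|w_{xx}\|^2+\|w^{II}_{xxx}\|^2,\qquad\cD=\cD_0+\cD_1.
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}\label{mean}
\sigma_\al\av{v_{i(\al)}}^2\le C\cD_0.
\end{equation}

\section{Proof of Theorem \ref{thm}}\label{sec proof}
We use the local theory of symmetric hyperbolic-parabolic systems \cite{Kaw}. For fixed $\de$ and data in $W_{\rm in}+H^2$, there is a unique local solution with $W-W_{\rm in}\in C_tH^2$ and $W^{II}_{xxx}\in L^2_tL^2$. It continues as long as $\|W-W_{\rm in}\|_{H^2}$ stays bounded and $\de W$ stays in a fixed small ball. At this regularity, the energy identities below are justified by mollification.

\subsection{Finite-time estimates and a priori estimates}
Let $u_p$ solve \eqref{fB}, and let $u_i$ solve $u_t+uu_x=b_iu_{xx}$ for $i\ne p$. The data are $u_i(0,x)=l_iW_{\rm in}(x)+c_i$. By an \emph{elementary wave} from $v_-$ to $v_+$ we mean a viscous Burgers shock if $v_->v_+$, a constant if $v_-=v_+$, and the smooth fan with offset $0$ if $v_-<v_+$.

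\begin{prop}\label{prop scalar}
For every $i$ we have $\|u_i(t)-\tilde u_i(t)\|_{H^2}\to0$ as $t\to\infty$. For $i\ne p$, $\tilde u_i$ is an elementary wave. For $i=p$,
\[
\tilde u_p=\bu+(\tilde u_L-\kappa_-)+(\tilde u_R-\kappa_+),
\]
where $\tilde u_L$ is an elementary wave from $u_-$ to $\kappa_-$, and $\tilde u_R$ is one from $\kappa_+$ to $u_+$.
\end{prop}

\begin{prop}\label{prop finite}
Let $T>0$ and
\[
W^0(t,x)=\sum_i\bigl(u_i(t,x-\lambda_it/\de)-c_i\bigr)r_i.
\]
If $\de$ and $\|\psi\|_{H^2}$ are small, depending on $T$ and $W_{\rm in}$, then the solution exists on $[0,T]$ and
\[
\sup_{0\le t\le T}\|W(t)-W^0(t)\|_{H^2}\le C_T\bigl(\|\psi\|_{H^2}+\de^{1/2}\bigr).
\]
\end{prop}

The a priori estimate takes over at a time when the waves have separated.

\begin{assum}\label{assumption}
Let $1\le N\le T<T'\le\infty$. The solution $W$ and the shifts \eqref{shift} are defined on $[T,T')$, and $\|w(t)\|_{H^2}\le\ep$ there. Moreover, for every moving wave $\al$ and every $x\in I_\al(T)$:
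\begin{itemize}
\item[1)] if $i(\al)=p$, then $x$ has the sign of the speeds of the wave, and $N\le\sigma_\al|x|\le\de^{-1/2}$;
\item[2)] if $i(\al)\ne p$, then $|x-\lambda_{i(\al)}T/\de|\le\de^{-1/2}$.
\end{itemize}
\end{assum}

\begin{prop}\label{prop apriori}
There are $\ep,\de_1>0$ and $N_1,C_0\ge1$, depending only on the system and on $W_\pm$, with the following property. If $\de\le\de_1$, $N\ge N_1$ and Assumption \ref{assumption} holds, then for $T\le t<T'$,
\begin{equation}\label{apriori}
\|w(t)\|_{H^2}^2+\int_T^t\cD\,dt'\le C_0\bigl(\|w(T)\|_{H^2}^2+\de^{1/2}+N^{-1/3}\bigr).
\end{equation}
If $T'=\infty$, then also $\|w_x(t)\|_{H^1}\to0$ as $t\to\infty$.
\end{prop}

\subsection{Global existence}
Let $\ep_1=\ep/(2\sqrt{C_0})$, and fix $N\ge N_1$ with $N^{-1/3}\le\ep_1^2$. The nonconstant waves among $\tilde u_L,\tilde u_R$ move away from the origin at a positive speed. By Proposition \ref{prop scalar}, we can fix $T\ge N$ with two properties. First, at time $T$ each of these waves has distance at least $2N/\sigma$ from the origin, where $2\sigma$ is the size of its jump. Second,
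\[
\|W^0(T)-\tilde W\|_{H^2}\le\frac{\ep_1}3,\qquad\text{where }\tilde W(x)=\sum_i\bigl(\tilde u_i(T,x-\lambda_iT/\de)-c_i\bigr)r_i.
\]
The choice of $T$ does not depend on $\de$.

We now position the moving waves of the pattern at time $T$.
\begin{itemize}
\item If the leading term of the jump in Theorem \ref{thm} is nonzero, the wave has the same type as the corresponding elementary wave. We center a shock where the corresponding shock of $\tilde W$ is centered, and we give a rarefaction the offset $0$.
\item If the leading term vanishes, then $\sigma_\al=O(\de)$. For $i(\al)\ne p$ we choose the position so that $\lambda_{i(\al)}T/\de\in I_\al(T)$. For $i(\al)=p$ we put $I_\al(T)$ on the side toward which the wave moves, at distance $N/\sigma_\al$ from the origin.
\end{itemize}
Conditions 1) and 2) of Assumption \ref{assumption} then hold for small $\de$. We claim that
\begin{equation}\label{match}
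\|\bw(T)-\tilde W\|_{H^2}\le C_T\de^{1/2}.
\end{equation}
Both functions equal $W_-$ plus a sum of waves minus their left states. By Lemmas \ref{shock} and \ref{pattern} and by \eqref{fan}, corresponding terms differ by at most $C_T\de$ in $C^2$. This proves \eqref{match} on the interval $|x|\le(1+\max_i|\lambda_i|)T/\de$.

Outside this interval, we compare each wave with its end state on that side. A wave of strength of order one contributes an exponentially small amount. By \eqref{w1} and \eqref{w3}, a wave with $\sigma_\al=O(\de)$ contributes at most $C\sigma_\al^2(N/\sigma_\al+C_T)\le C_T\de$ to the square of the norm. This proves the claim.

By \eqref{match} and Proposition \ref{prop finite}, we can choose $\ep_0$ and $\de_0\le\min(\de_1,\ep_1^4)$ so that $\|w(T)\|_{H^2}\le\ep_1$. As long as $\|w\|_{H^2}\le\ep$, estimate \eqref{apriori} gives $\|w\|_{H^2}^2\le3C_0\ep_1^2=\frac34\ep^2$. By continuity and the local theory, the solution is global and Assumption \ref{assumption} holds with $T'=\infty$.

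\subsection{Time-asymptotic behavior}
Proposition \ref{prop apriori} gives $\|w\|_{L^\infty}^2\le C\|w\|\|w_x\|\to0$. By \eqref{shift}, $\dot X_\al\to s_\al$. The approximate rarefactions approach the centered ones uniformly, so \eqref{conv} follows. \qed

\section{Energy estimates}\label{sec energy}
This section proves Proposition \ref{prop apriori}. Except in subsection \ref{sub high}, we work under Assumption \ref{assumption}, with $\ep$, $\de$ and $1/N$ small. Then $|\dot X_\al-s_\al|\le C\ep$, and so
\begin{equation}\label{speeds}
\vartheta_\al=\de^{-1}\lambda_{i(\al)}+O(1).
\end{equation}
By Lemma \ref{pattern}, the moving $p$-waves recede from the origin at a speed at least $c$. In particular, every moving wave stays at distance at least $cN$ from the origin.

\subsection{Wave interaction estimates}
\begin{lemm}\label{interaction}
We have
\begin{equation}\label{residual}
\cP(\bw)=-\sum_{\al\in\cS}(\dot X_\al-s_\al)\px\bw_\al+\cR_1+\cR_2,
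\end{equation}
where $\|\cR_1\|_{H^2}\le C$ and
\[
\int_T^{T'}\|\cR_1\|_{H^2}\,dt\le C(\de^{1/2}+N^{-1}),\qquad\|\cR_2\|_{L^1}+\|\cR_2\|_{H^2}\le Ct^{-1}.
\]
\end{lemm}

\begin{proof}
Let $\cR_2$ be the sum of $-B(\de R)R_{xx}-\de q(\de R)(R_x,R_x)$ over the rarefactions. Its bound follows from \eqref{fan est}.

The term $\cR_1$ consists of products of derivatives of two different waves, and of the errors made by evaluating $Q,B,q,g$ at $\bw$ in place of $\bw_\al$. Let $W_\beta^\al$ be the end state of the wave $\beta$ that faces $\al$ in the order of the pattern. Then $\bw-\bw_\al=\sum_{\beta\ne\al}(\bw_\beta-W_\beta^\al)$, and \eqref{w1} gives
\[
\sum_{k=0}^2|\px^k\cR_1|\le C\sum_{\al\ne\beta}\omega_\al\bigl(|\bw_\beta-W_\beta^\al|+\omega_\beta\bigr).
\]
If $\al$ precedes $\beta$, let $L_{\al\beta}=\min I_\beta-\max I_\al$. When $L_{\al\beta}>0$, we split the line at the middle of the gap. In all cases, \eqref{w3} gives
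\[
\|\cR_1\|_{H^2}\le C\sum_{\al\text{ before }\beta}\sigma_\al\sigma_\beta\Bigl(e^{-\gamma\sigma_\al L_{\al\beta}^+/2}+e^{-\gamma\sigma_\beta L_{\al\beta}^+/2}\Bigr),\qquad L^+=\max(L,0).
\]
If both waves belong to the $p$-th family, then $\dot L_{\al\beta}\ge c$ and $\min(\sigma_\al,\sigma_\beta)L_{\al\beta}(T)\ge cN$. The time integral of this term is at most $Ce^{-cN}$.

If the families differ, then $\dot L_{\al\beta}\ge c/\de$, and the times with $L_{\al\beta}\ge0$ contribute at most $C\de$. The gap can be negative only if one of the waves, say $\al$, is a moving $p$-wave. In that case $L_{\al\beta}(T)\ge-\de^{-1/2}/\sigma_\al$. The gap is then negative for a time at most $C\de^{1/2}/\sigma_\al$, which contributes $C\de^{1/2}$.
\end{proof}

Let $\mathsf r(t)=\|\cR_1\|_{H^2}+t^{-4/3}$. Since $\|w\|_{L^\infty}\le C\ep^{1/2}\cD_0^{1/4}$, Young's inequality and \eqref{mean} give
\begin{equation}\label{res est}
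\int|w||\cR_1+\cR_2|\le C\ep\cD_0+C\mathsf r,\qquad\|\cP(\bw)\|_{H^2}^2\le C(\cD_0+\mathsf r).
\end{equation}

\subsection{Higher derivatives estimates}\label{sub high}
We begin with an identity that will be used twice. Suppose that $\pt\xi_i+\de^{-1}\lambda_i\px\xi_i=\cN_i$ for all $i$. Let $\chi_i(x)$ be bounded weights with $\lambda_i\chi_i'=0$, and define
\[
\mathcal H_\chi[\xi]=\frac12\sum_i\int\chi_i\xi_i^2+\de\sum_{i\ne j}\frac{b_{ij}}{\lambda_i-\lambda_j}\int\chi_i\xi_j\,\px\xi_i.
\]
Integration by parts gives
\[
\de\frac d{dt}\int\chi_i\xi_j\px\xi_i=(\lambda_i-\lambda_j)\int\chi_i\px\xi_i\px\xi_j+\de\int\bigl(\chi_i\cN_j\px\xi_i-\cN_i\px(\chi_i\xi_j)\bigr).
\]
Therefore
\begin{equation}\label{comp}
\begin{split}
\frac d{dt}\mathcal H_\chi[\xi]\le{}&\sum_i\int\chi_i\xi_i\cN_i+\sum_{i\ne j}b_{ij}\int\chi_i\px\xi_i\px\xi_j\\
&+C\de\|\cN\|\Bigl(\|\xi_x\|+\sum_i\|\chi_i'\xi\|\Bigr).
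\end{split}
\end{equation}

In the next lemma, $\bw$ need not be the superposition wave. We only assume that $\bw$ and $\omega$ are bounded, and that
\[
\mathbf 1_{|x|\le1}+\sum_{k=1}^4|\px^k\bw|\le C\omega.
\]
The constants depend on these bounds. If $W$ solves \eqref{eqW}, then $w=W-\bw$ solves
\begin{equation}\label{eqw}
w_t+\de^{-1}A(\de W)w_x=B(\de W)w_{xx}-\bigl(Q(W)-Q(\bw)\bigr)\bw_x+\de\mathcal M-\cP(\bw),
\end{equation}
where
\begin{align*}
\de\mathcal M={}&\bigl(B(\de W)-B(\de\bw)\bigr)\bw_{xx}+g(x,\de W)-g(x,\de\bw)\\
&+\de q(\de W)(W_x,W_x)-\de q(\de\bw)(\bw_x,\bw_x).
\end{align*}
For bounded $w$ we have $|\mathcal M|\le C(\omega|w|+\omega|w_x|+|w_x|^2)$.

\begin{lemm}\label{high}
If $\|w\|_{H^2}\le1$ and $\de$ is small, there is a functional $\cE_1$, comparable to $\|w_x\|_{H^1}^2$, such that
\[
\frac d{dt}\cE_1+c\cD_1\le C\cD_0+C\|\cP(\bw)\|_{H^2}^2.
\]
\end{lemm}

\begin{proof}
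Put $\Lambda=\cD_0+\|\cP(\bw)\|_{H^2}^2$. Note that $W$ and $W_x$ are bounded. We write \eqref{eqw} as $w_t+\de^{-1}A_0w_x=B_0w_{xx}+F_0$. Since $B$ acts only on the second block,
\[
\|F_0\|^2\le C(\Lambda+\de^2\|w_{xx}\|^2),\qquad\|\px(B_0w_{xx}+F_0)\|^2\le C(\Lambda+\cD_1).
\]
We apply \eqref{comp} to $\xi_i=l_i(0)w_x$ with $\chi_i=1$. The off-diagonal viscous terms cancel, and we get
\begin{equation}\label{level1}
\frac d{dt}\mathcal H_1[\xi]+c\|w_{xx}\|^2\le C(\Lambda+\de^2\cD_1).
\end{equation}

Next we differentiate \eqref{eqw} twice and test with $S(\de W)w_{xx}$. By \eqref{eqW},
\[
|\pt S(\de W)|+\de^{-1}|\px(SA)(\de W)|\le C+C\de|w^{II}_{xx}|,
\]
and $\int|w_{xx}^{II}||w_{xx}|^2\le C\cD_1^{1/2}\|w_{xx}\|$. The commutator $[\px^2,Q(W)]w_x$ is bounded in $L^2$ by $C(\|w_{xx}\|+\Lambda^{1/2})$. The same bound holds for the second derivatives of $(Q(W)-Q(\bw))\bw_x$, of the difference of the sources, and of $\cP(\bw)$.

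The terms containing $B$ or $q$ lie in the second block, and $S$ is block diagonal. We integrate these terms by parts once. By (H1), their principal part is at most $-c\|w^{II}_{xxx}\|^2$. The rest is at most $C\cD_1^{1/2}(\|w_{xx}\|+\Lambda^{1/2})$. Hence
\begin{equation}\label{level2}
\frac d{dt}\int w_{xx}\cdot S(\de W)w_{xx}+c\|w_{xxx}^{II}\|^2\le C(\|w_{xx}\|^2+\Lambda).
\end{equation}
We add a small fixed multiple of \eqref{level2} to \eqref{level1}, and then take $\de$ small.
\end{proof}

\subsection{Transversal estimates}
We return to the superposition wave. The interaction between different families is measured by
\[
\cT=\sum_{i\ne j}\int w_i^2\,(\Omega_j+w_j^2).
\]
We call a quantity \emph{negligible} if its absolute value is bounded by a constant times
\[
(\ep+\de+N^{-1})\cD+\cT^{1/2}\cD^{1/2}+\mathsf r.
\]
Let $D_i=\sum_{i(\al)=i}d_\al$ and $\mu_i=\de^{-1}(\lambda_i(\de\bw)-\lambda_i)$. By \eqref{w1} and $\nabla\lambda_i\cdot r_i=1$,
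\begin{equation}\label{mu}
\mu_i=\nabla\lambda_i\cdot\bw+O(\de),\qquad\px\mu_i=D_i+O\Bigl(\de\omega+\sum_{j\ne i}\Omega_j\Bigr).
\end{equation}

\begin{lemm}\label{components}
The components satisfy $\pt w_i+\de^{-1}\lambda_i\px w_i=\cN_i$, where
\begin{equation}\label{Ni}
\begin{split}
\cN_i={}&\sum_j\tilde b_{ij}\px^2w_j-\mu_i\px w_i-D_iw_i+M\sum_{\al\in\cS,\ i(\al)=i}\av{v_i}\,d_\al\\
&+\sum_{j,k}\Gamma_{ijk}w_j\px w_k+e_i.
\end{split}
\end{equation}
The coefficients obey
\[
|\tilde b_{ij}-b_{ij}|\le C\de,\quad|\px\tilde b_{ij}|\le C\de(\omega+|w_x|),\quad|\Gamma_{ijk}|\le C,\quad|\px\Gamma_{ijk}|\le C\omega.
\]
The integral $\int|w_ie_i|$ is negligible, and $\|\cN_i\|^2\le C(\cD+\mathsf r)$.
\end{lemm}

\begin{proof}
In \eqref{eqw} we replace $A(\de W)$ by $A(\de\bw)$, and we move $(Q(W)-Q(\bw))w_x$ to the right-hand side. We then multiply by $\bar l_i=l_i(\de\bw)$. The derivatives of $\bar l_i$ give
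\[
\bigl(\pt\bar l_i+\de^{-1}\lambda_i(\de\bw)\px\bar l_i\bigr)w=O\Bigl(\de\omega+\sum_{j\ne i}\Omega_j\Bigr)|w|,
\]
by \eqref{w2} and \eqref{speeds}. In the other terms we insert $w=\sum_jw_jr_j(\de\bw)$. The $x$-derivatives of $r_j(\de\bw)$ are $O(\de\omega)$. The viscous term gives $\tilde b_{ij}=\bar l_iB(\de W)r_j(\de\bw)$.

We have $Q(W)-Q(\bw)=Q'(\bw)[w]+O(\de|w|^2)$. Applied to $w_x$, this gives the terms with $\Gamma_{ijk}$. Applied to $\bw_x$, it gives
\[
-\sum_{j,k}\bigl(l_iA'(0)[r_k]r_j\bigr)D_jw_k+O(\de\omega|w|).
\]
The coefficient for $j=k=i$ is $\nabla\lambda_i\cdot r_i=1$. Using \eqref{residual}, \eqref{shift} and \eqref{w1}, we arrive at \eqref{Ni} with
\begin{align*}
|e_i|\le{}&C\sum_{(j,k)\ne(i,i)}\Omega_j|w_k|+C|\cR_1+\cR_2|\\
&+C\de\Bigl(\omega|w|+\omega|w_x|+|w_x|^2+|w|^2|w_x|+\sum_{\al\in\cS}|\av{v_{i(\al)}}|\,\omega_\al\Bigr).
\end{align*}
If $(j,k)\ne(i,i)$, then one of $i,k$ differs from $j$, so $\int\Omega_j|w_iw_k|\le C\cT^{1/2}\cD_0^{1/2}$. Also,
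\[
\int|w|^3|w_x|\le\|w\|_{L^\infty}^2\|w\|\|w_x\|\le C\cD_0.
\]
The remaining terms are bounded by \eqref{mean}, \eqref{w3} and \eqref{res est}. The same bounds give the estimate for $\|\cN_i\|$.
\end{proof}

We record how the cubic terms are handled. If $|\Gamma|\le C$ and $|\Gamma_x|\le C\omega$, then
\begin{equation}\label{cubic}
\Gamma w_iw_j\px w_k=\px P+E,\qquad|P|\le Cw_i^2,\qquad\|E\|_{L^1}\text{ negligible}.
\end{equation}
For $j\ne i$ we take $P=0$ and use $\|w_iw_j\|\le\cT^{1/2}$. For $j=i\ne k$ we take $P=\Gamma w_i^2w_k$, so that $E=-2\Gamma w_iw_k\px w_i+O(\omega|w|^3)$. For $i=j=k$ we take $P=\Gamma w_i^3/3$, so that $E=O(\omega|w|^3)$.

\begin{lemm}\label{transversal}
Let $n_j=\Omega_j+w_j^2$ and
\[
\mathcal I=\sum_{i\ne j}\iint_{(\lambda_i-\lambda_j)(x'-x)>0}w_i^2(x)\,n_j(x')\,dx\,dx'.
\]
Then $0\le\mathcal I\le C\|w\|^2$ and
\[
\frac d{dt}\mathcal I+\frac c\de\,\cT\le C(\cD+\mathsf r).
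\]
\end{lemm}

\begin{proof}
The functions $n_j$ are bounded in $L^1\cap L^\infty$, which gives the bound on $\mathcal I$. By Lemma \ref{components}, \eqref{cubic} and \eqref{mean},
\[
\pt w_i^2+\de^{-1}\lambda_i\px w_i^2=\px P_i+E_i,
\]
with
\[
|P_i|\le Cw_i^2+C|w_i|\sum_k|\px w_k|,\qquad\|E_i\|_{L^1}\le C(\cD+\cT+\mathsf r).
\]
By \eqref{w2} and \eqref{speeds}, $n_j$ satisfies the same equation as $w_j^2$, with $P_j$ replaced by $P_j+O(\Omega_j)$. It follows that
\begin{align*}
\frac d{dt}\mathcal I\le{}&-\frac1\de\sum_{i\ne j}|\lambda_i-\lambda_j|\int w_i^2n_j\\
&+C\sum_{i\ne j}\int\bigl(|P_i|n_j+w_i^2(|P_j|+\Omega_j)\bigr)+C\sum_i\|E_i\|_{L^1}.
\end{align*}
The middle sum is at most $C(\cT+\cT^{1/2}\cD_0^{1/2})$. The lemma follows for small $\de$.
\end{proof}

\subsection{Poincar\'e type inequality}
The $p$-th family may contain two shocks, which have to share the dissipation. For $\al\in\cS$, let $\Sigma_\al=\R$ if $i(\al)\ne p$. If $i(\al)=p$, let $\Sigma_\al$ be the half-line $\{\pm x>0\}$ that contains $X_\al$.

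\begin{lemm}\label{poincare}
Let $\al\in\cS$ and $i=i(\al)$. Then
\begin{gather}
\int\omega_\al v_i^2\le C\bigl(\sigma_\al\av{v_i}^2+\|\px v_i\|^2\bigr),\label{hardy}\\
\frac12\int|d_\al|y_iv_i^2\le\frac{b_i}2\int_{\Sigma_\al}y_i|\px v_i|^2+M\sigma_\al\av{v_i}^2+CN^{-1}\cD_0.\label{poin}
\end{gather}
\end{lemm}

\begin{proof}
We write $v,\sigma,X$ for $v_i,\sigma_\al,X_\al$. Averaging $|v(x)-v(x')|^2\le|x-x'|\|v_x\|^2$ in $x'$ gives
\begin{equation}\label{pointwise}
v(x)^2\le2\av{v}^2+C\bigl(|x-X|+\sigma^{-1}\bigr)\|v_x\|^2.
\end{equation}
This proves \eqref{hardy}. In the variable $s=\tanh(\sigma(x-X)/2b_i)$, Lemma \ref{Legendre} becomes
\begin{equation}\label{leg}
\int|d_\al|\varphi^2\le b_i\int\varphi_x^2+2\sigma\av{\varphi}^2.
\end{equation}
For $i\ne p$, this proves \eqref{poin}.

Let $i=p$, and suppose that $X>0$, the other case being symmetric. Then $\sigma X\ge N$. Let $\tilde v(x)=v(\max(x,X/2))$. This function also satisfies the bound \eqref{pointwise}. Together with \eqref{mean}, this gives
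\[
\int_{x<X/2}|d_\al|(v^2+\tilde v^2)\le Ce^{-cN}\cD_0,\qquad\sigma\av{\tilde v}^2\le2\sigma\av{v}^2+Ce^{-cN}\cD_0.
\]
For $x\ge X/2$ we have $|y-y(+\infty)|\le Ce^{-cN}$. We apply \eqref{leg} to $\tilde v$ and multiply by $y(+\infty)/2$. Since $2y(+\infty)\le M$, we obtain \eqref{poin}.
\end{proof}

\subsection{$L^2$ estimates}
Since $\lambda_p=0$, the weights satisfy $\lambda_ia_i'=0$. We can therefore apply \eqref{comp} to
\[
\cE_0=\mathcal H_a[(w_1,\dots,w_n)].
\]

\begin{lemm}\label{L2}
We have
\[
\frac d{dt}\cE_0+c\cD_0\le C(\ep+\de+N^{-1})\cD+C\bigl(\cT+\cT^{1/2}\cD^{1/2}+\mathsf r\bigr).
\]
\end{lemm}

\begin{proof}
The last term of \eqref{comp} is negligible by Lemma \ref{components}. We insert \eqref{Ni} in the first term. The contributions of $e_i$ and of the cubic terms are negligible, the latter by \eqref{cubic} with $\Gamma=a_i\Gamma_{ijk}$. After an integration by parts, so is the contribution of $\tilde b_{ij}-b_{ij}$. For $j\ne i$, the off-diagonal viscous term and its compensator add up to
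\[
b_{ij}\int\bigl(a_iw_i\px^2w_j+a_i\px w_i\px w_j\bigr)=b_{ij}\int\px(a_i'w_i)\,w_j.
\]
This vanishes for $i\ne p$. For $i=p$ it is bounded by $C\cT^{1/2}\cD_0^{1/2}$, since $|a_p'|+|a_p''|\le C\omega_0$.

We integrate the term with $\mu_i$ by parts and use \eqref{mu}. Up to negligible terms, $\frac d{dt}\cE_0$ is then at most
\begin{equation}\label{main}
\sum_i\int\Bigl(b_iv_i\px^2w_i-\frac12D_ia_iw_i^2\Bigr)+\frac12\int a_p'\mu_pw_p^2-2M\sum_{\al\in\cS}\sigma_\al\av{v_{i(\al)}}^2.
\end{equation}

We may replace $\mu_p$ by $\bu$ in \eqref{main}. Indeed, $\nabla\lambda_p\cdot\Phi_0=\bu+O(\de)$. By \eqref{w3}, a moving wave is within $C/L$ of its end state at distance $L$ from its location. Hence $|\mu_p-\bu|\le C(\de+N^{-1})$ for $|x|\le cN$, and
\[
\int|a_p'||\mu_p-\bu|w_p^2\le C(\de+N^{-1})\int e^{-\gamma|x|/2}|w|^2\le C(\de+N^{-1})\cD_0.
\]
The last step uses $|w(x)|^2\le C(1+|x|)\cD_0$.

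After this replacement, we collect the diffusion of $w_p$ and the terms of \eqref{main} that come from the steady wave. Since $w_p=yv_p$, \eqref{weight} gives
\begin{align*}
\int\Bigl(bv_p\px^2w_p+\frac12(a_p'\bu-a_p\bu')w_p^2\Bigr)&=\int v_p\,\px\bigl(b\px w_p-\bu w_p\bigr)\\
&=\int v_p\,\px\bigl(by\,\px v_p-\phi v_p\bigr)\\
&=-b\int y|\px v_p|^2-\frac12\int\phi'v_p^2.
\end{align*}
Each moving $i$-wave contributes $-\frac12\int d_\al y_iv_i^2$ to \eqref{main}. For a rarefaction this is nonpositive. For a shock we use \eqref{poin}. The sets $\Sigma_\al$ of one family are disjoint, so half of the dissipation remains. Thus, up to negligible terms, $\frac d{dt}\cE_0\le-c\,\mathcal G$, where
\[
\mathcal G=\sum_i\|\px v_i\|^2+\sum_{\al\notin\cS}\int\omega_\al v_{i(\al)}^2+\sum_{\al\in\cS}\sigma_\al\av{v_{i(\al)}}^2.
\]
By \eqref{hardy}, $\int\omega|w|^2\le C(\mathcal G+\cT)$. Since $|w_x|\le C\sum_i|\px v_i|+C\omega|w|$, we conclude that $\cD_0\le C(\mathcal G+\cT)$.
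\end{proof}

\subsection{Proof of Proposition \ref{prop apriori}}
Let $\cE=\cE_0+\de^{1/2}\mathcal I+\eta\cE_1$ with $0<\eta\le1$. Lemmas \ref{high}, \ref{transversal}, \ref{L2} and \eqref{res est} give
\begin{align*}
\frac d{dt}\cE&+c\bigl(\cD_0+\eta\cD_1+\de^{-1/2}\cT\bigr)\\
&\le C\eta\cD_0+C(\ep+\de^{1/2}+N^{-1})\cD+C\bigl(\cT+\cT^{1/2}\cD^{1/2}+\mathsf r\bigr).
\end{align*}
We first fix $\eta$ small. We use $\cT^{1/2}\cD^{1/2}\le\de^{-1/4}\cT+\de^{1/4}\cD$, and then take $\ep$, $\de_1$ and $1/N_1$ small. Now $\cE$ is comparable to $\|w\|_{H^2}^2$, and
\[
\frac d{dt}\cE+c\cD\le C\mathsf r.
\]
Since $T\ge N$, Lemma \ref{interaction} gives $\int_T^{T'}\mathsf r\le C(\de^{1/2}+N^{-1/3})$. This proves \eqref{apriori}.

Let $T'=\infty$. The nonnegative function $\cE_1\le C\cD$ is integrable in time. By Lemma \ref{high} and \eqref{res est}, its derivative is bounded above by an integrable function. Hence $\cE_1\to0$. \qed

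\section{Proof of Propositions \ref{prop scalar} and \ref{prop finite}}\label{sec finite}
The functions $u_i$ are smooth and global. On bounded time intervals, they converge to their end states exponentially as $x\to\pm\infty$, together with all derivatives.

They are also bounded uniformly in time. For $u=u_p$, the flux $\mathcal J=\frac12u^2+V-bu_x$ solves $\mathcal J_t+u\mathcal J_x=b\mathcal J_{xx}$, so it is bounded by the maximum principle. Evaluating $\mathcal J$ at an extremum of $u(t,\cdot)$ bounds $u$. Parabolic regularity then bounds all derivatives of $u$. For $i\ne p$, the same argument applies with $V=0$.

\subsection{Large-time behavior of the Burgers equations}
\begin{proof}[Proof of Proposition \ref{prop scalar}]
We write $u=u_p=-2b\theta_x/\theta$, where $2b\theta_t=H\theta$. The initial value $\theta_0$ is positive, and it is a multiple of $e^{-u_\pm x/2b}$ for large $\pm x$.

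\smallskip\noindent
\textit{1) Convergence near the source.} We claim that
\begin{equation}\label{local}
\|u(t)-\bu\|_{C^1([-2,2])}\le Ce^{-ct}.
\end{equation}
We also claim that $u(t)-\bu\to0$ in $L^2(-\infty,2)$ in the supersonic case, and in $L^2(-2,\infty)$ in the subsonic case.

Consider the supersonic case. Since $k_-=u_-$, we can normalize $\bt$ so that $\theta_0-\bt\to0$ at $-\infty$. Choose $J'$ with $\max(J_c,J_+)<J'<J$. Let $\Theta$ be the sum of two positive solutions of $H\Theta=J'\Theta$, one decaying at each end. Then $\Theta$ grows at $\pm\infty$ with the exponent $\sqrt{2(J'-V_\pm)}/2b$, and so $|\theta_0-\bt|\le C\Theta$. By the comparison principle,
\[
\Bigl|e^{-Jt/2b}\,\frac{\theta}{\bt}-1\Bigr|\le Ce^{-(J-J')t/2b}\,\frac\Theta{\bt}\le Ce^{-c(t+|x|)}\qquad\text{for }x\le3.
\]
Now $u-\bu=-2b\,\px\log(\theta/\bt)$ is bounded with all its derivatives. Interpolation on unit intervals proves both claims. The subsonic case is symmetric.

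Consider the choked case. On each side where $\theta_0$ does not decay, we have $H\theta_0=J_\pm\theta_0$ for large $\pm x$. We subtract $\chi_\pm\theta_0e^{J_\pm t/2b}$ from $\theta$, where $\chi_\pm$ is a smooth cutoff to that side. The remainder $\theta_1$ belongs to $L^2$ and satisfies
\[
\|2b\,\pt\theta_1-H\theta_1\|\le Ce^{\max(J_-,J_+)t/2b}.
\]
The top of the spectrum of $H$ is the isolated simple eigenvalue $J>J_\pm$. By Duhamel's formula and the spectral theorem, $e^{-Jt/2b}\theta$ converges exponentially in $L^2(-3,3)$ to a multiple of $\bt$. This multiple is positive, because $\theta$ dominates the solution with initial value $\theta_0\mathbf 1_{[0,1]}$. Since $\theta_x/\theta$ is bounded with all its derivatives, interpolation gives \eqref{local}.

\smallskip\noindent
\textit{2) The outgoing waves.} Suppose that $\kappa_+=k_+$. Then $\bt$ is a pure exponential for $x\ge1$, so $\bu=k_+$ there. Let $\chi$ be smooth, with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. By \eqref{local}, $\hat u=k_++\chi(u-k_+)$ solves
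\begin{equation}\label{free}
\hat u_t+\hat u\hat u_x=b\hat u_{xx}+\hat g,\qquad\|\hat g(t)\|_{L^1}\le Ce^{-ct}.
\end{equation}
We show that $\|\hat u(t)-\tilde u_R(t)\|\to0$ for some elementary wave $\tilde u_R$ from $k_+$ to $u_+$.

Let $k_+>u_+$. By Freist\"uhler-Serre \cite{FS}, a bounded solution of the unforced viscous Burgers equation that differs from a viscous shock by an $L^1$ function converges in $L^1$ to the translate with the same relative mass. We apply this to the unforced solution that agrees with $\hat u$ at a time $t_0$. By the $L^1$ contraction property, this solution stays within $Ce^{-ct_0}$ of $\hat u$ in $L^1$. The relative mass of $\hat u(t_0)$ converges as $t_0\to\infty$. Hence $\hat u$ converges to one translate in $L^1$, and by boundedness also in $L^2$.

Let $k_+\le u_+$, and let $\varrho$ be the elementary wave. We put $e=\hat u-\varrho$. By \eqref{fan est} and $L^1$ contraction, $\|e\|_{L^1}\le C\log t$ for $t\ge2$. Since $\varrho_x\ge0$,
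\[
\frac d{dt}\|e\|^2+b\|e_x\|^2\le b\|\varrho_x\|^2+C\|\hat g\|_{L^1}\le\frac Ct.
\]
Nash's inequality $\|e\|^6\le C\|e\|_{L^1}^4\|e_x\|^2$ gives
\[
\frac d{dt}\|e\|^2\le-c(\log t)^{-4}\|e\|^6+Ct^{-1}.
\]
A large multiple of $t^{-1/4}$ is a supersolution of this inequality, so $\|e\|\to0$.

The same argument produces $\tilde u_L$ when $\kappa_-=-k_-$. With $\hat g=0$, it produces $\tilde u_i$ for $i\ne p$.

\smallskip\noindent
\textit{3) Conclusion.} The nonconstant waves among $\tilde u_L,\tilde u_R$ move away from the origin, as in Lemma \ref{pattern}. So steps 1) and 2) show that $e=u_i-\tilde u_i\to0$ in $L^2$ for every $i$. This difference solves
\[
e_t+\tfrac12\bigl((u_i+\tilde u_i)e\bigr)_x=b_ie_{xx}+\tilde g.
\]
The coefficients are bounded with all their derivatives. The residual $\tilde g$ of $\tilde u_i$ tends to $0$ in $H^2$, by \eqref{fan est} and the separation of the waves. Parabolic smoothing on $[t-1,t]$ gives $\|e(t)\|_{H^2}\to0$.
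\end{proof}

\subsection{Approximation on bounded time intervals}
\begin{proof}[Proof of Proposition \ref{prop finite}]
The function $W^0$ is the usual ansatz of weakly nonlinear geometric optics \cite{MR}. Put $\xi_i=x-\lambda_it/\de$. In each coefficient that multiplies a derivative of $u_i$, we replace the functions $u_k$, $k\ne i$, by their end states on the side of the $i$-th wave. These end states add up to $m_i$. By the exponential decay in $x$,
\[
\Bigl\|\cP(W^0)-\sum_iF^i(t,\xi_i)\Bigr\|_{H^2}\le C_T\bigl(\de+e^{-t/(C_T\de)}\bigr),\qquad0\le t\le T,
\]
where
\begin{align*}
F^i(t,\xi)={}&\pt u_i\,r_i+A'(0)\bigl[m_i+(u_i-c_i)r_i\bigr]r_i\,\partial_\xi u_i\\
&-B_0r_i\,\partial_\xi^2u_i-\mathbf 1_{i=p}\,g(\xi,0).
\end{align*}
The functions $F^i$ do not depend on $\de$, and they decay exponentially in $\xi$ with all derivatives. Since $l_iA'(0)[\,\cdot\,]r_i=\nabla\lambda_i$, the equation for $u_i$ says that $l_iF^i=0$.

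Let $z$ solve $z_t+\de^{-1}A_0z_x=-\sum_iF^i(t,\xi_i)$ with $z(0)=0$. Explicitly,
\[
l_jz(t,x)=-\sum_{i\ne j}\int_0^tl_jF^i\bigl(t',\ \xi_j+(\lambda_j-\lambda_i)t'/\de\bigr)\,dt'.
\]
So $z$ and its first four $x$-derivatives are bounded by $C_T\de$ in $L^\infty$ and by $C_T$ in $L^1$. It follows that $\|z\|_{H^4}\le C_T\de^{1/2}$ and
\[
\int_0^T\|\cP(W^0+z)\|_{H^2}^2\,dt\le C_T\de.
\]

We apply Lemma \ref{high} with $\bw=W^0+z$ and $\omega\equiv1$. Here $w(0)=\psi$. As long as $\|w\|_{H^2}\le1$, \eqref{eqw} also gives
\[
\frac d{dt}\sum_i\|l_i(0)w\|^2\le C_T\bigl(\|w\|_{H^2}^2+\|\cP(\bw)\|^2\bigr),
\]
because the terms of order $1/\de$ integrate to zero. Gronwall's inequality yields $\|w(t)\|_{H^2}^2\le C_T(\|\psi\|_{H^2}^2+\de)$. When this bound is less than $1$, the solution exists on all of $[0,T]$, and the proposition follows.
\end{proof}

\section{Appendix}
\subsection{Proof of Proposition \ref{prop sw}}
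We consider a general barotropic flow with pressure $P(\rho)$ and viscosity $\mu(\rho)>0$. Let $\mathsf c=\sqrt{P'}>0$, and assume that $\Gamma=1+\rho\mathsf c'/\mathsf c>0$. We take $Z=(\rho-\rho_*,U-\mathsf c(\rho_*))$ and
\[
h=(\rho,\rho U),\qquad f=(\rho U,\rho U^2+P),\qquad\mathcal B=\operatorname{diag}(0,\mu).
\]
Then
\[
A=\begin{pmatrix}U&\rho\\ \mathsf c^2/\rho&U\end{pmatrix},\qquad B=\begin{pmatrix}0&0\\0&\mu/\rho\end{pmatrix},\qquad S=\begin{pmatrix}\mathsf c^2/\rho&0\\0&\rho\end{pmatrix}.
\]
The eigenvalues $U\mp\mathsf c$ are genuinely nonlinear and differ from $A_{11}=U$. So (H1)--(H3) hold with $p=1$. At $Z=0$,
\[
r_1=\frac1\Gamma\Bigl(-\frac\rho{\mathsf c},1\Bigr),\qquad l_1=\frac\Gamma2\Bigl(-\frac{\mathsf c}\rho,1\Bigr),\qquad b=\frac\mu{2\rho}.
\]
A nozzle with cross section $e^{-\de^2\zeta(x)}$ corresponds to $G=\zeta'(x)(\rho U,\rho U^2)$, which gives $V=\frac12\Gamma\mathsf c^2\zeta$. A ridge corresponds to $G=(0,-\rho\zeta')$, which gives $V=\frac12\Gamma\zeta$.

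For \eqref{sw} we have $\Gamma=\frac32$, $b=\frac\nu2$ and $V=\frac34\zeta$. Hence $J_c=k^2/2$, and this is positive because $\int\zeta>0$. The uniform stream is $W_{\rm in}=(0,F)$, so $u_-=u_+=F$. One of $J_\pm$ equals $F^2/2$ and the other is $0$. Thus \eqref{ND} holds for $|F|\ne k$, and Theorem \ref{thm} applies.

The Froude number is $U/\sqrt\rho=1+\lambda_1(Z)/\sqrt\rho$. At the two ends of the steady wave it equals $1+\de\kappa_\pm+O(\de^2)$. If $|F|<k$, the flow is choked and $\kappa_\pm=\pm k$. The jumps $\kappa_--u_-=-k-F$ and $u_+-\kappa_+=F-k$ are both negative, so both $1$-waves are shocks. If $|F|>k$, then $\kappa_\pm=F$. All jumps of the moving waves are then $O(\de)$ in $W$, that is, $O(\de^2)$ in $Z$. \qed

\begin{thebibliography}{99}
\bibitem{Baines} P. G. Baines, \emph{Topographic Effects in Stratified Flows}, Cambridge University Press, 1995.
\bibitem{BB} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005).
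\bibitem{FS} H. Freist\"uhler and D. Serre, $L^1$ stability of shock waves in scalar viscous conservation laws, \emph{Comm. Pure Appl. Math.} 51 (1998).
\bibitem{GL} P. Goatin and P. G. LeFloch, The Riemann problem for a class of resonant hyperbolic systems of balance laws, \emph{Ann. Inst. H. Poincar\'e C} 21 (2004).
\bibitem{Goodman} J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, \emph{Arch. Rational Mech. Anal.} 95 (1986).
\bibitem{GS} R. H. J. Grimshaw and N. Smyth, Resonant flow of a stratified fluid over topography, \emph{J. Fluid Mech.} 169 (1986).
\bibitem{HY} S.-Y. Ha and T. Yang, $L^1$ stability for systems of hyperbolic conservation laws with a resonant moving source, \emph{SIAM J. Math. Anal.} 34 (2003).
\bibitem{HHL} J. M. Hong, C.-H. Hsu and W. Liu, Viscous standing asymptotic states of isentropic compressible flows through a nozzle, \emph{Arch. Ration. Mech. Anal.} 196 (2010).
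\bibitem{HK} D. D. Houghton and A. Kasahara, Nonlinear shallow fluid flow over an isolated ridge, \emph{Comm. Pure Appl. Math.} 21 (1968).
\bibitem{HL} S.-B. Hsu and T.-P. Liu, Nonlinear singular Sturm-Liouville problems and an application to transonic flow through a nozzle, \emph{Comm. Pure Appl. Math.} 43 (1990).
\bibitem{HZ} J. Humpherys and K. Zumbrun, Spectral stability of small-amplitude shock profiles for dissipative symmetric hyperbolic-parabolic systems, \emph{Z. Angew. Math. Phys.} 53 (2002).
\bibitem{IT} E. Isaacson and B. Temple, Nonlinear resonance in systems of conservation laws, \emph{SIAM J. Appl. Math.} 52 (1992).
\bibitem{KV17} M.-J. Kang and A. F. Vasseur, $L^2$-contraction for shock waves of scalar viscous conservation laws, \emph{Ann. Inst. H. Poincar\'e C} 34 (2017).
\bibitem{KV21} M.-J. Kang and A. F. Vasseur, Contraction property for large perturbations of shocks of the barotropic Navier-Stokes system, \emph{J. Eur. Math. Soc.} 23 (2021).
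\bibitem{KVW} M.-J. Kang, A. F. Vasseur and Y. Wang, Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier-Stokes equations, \emph{Adv. Math.} 419 (2023).
\bibitem{Kaw} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, doctoral thesis, Kyoto University, 1984.
\bibitem{KS} S. Kawashima and Y. Shizuta, On the normal form of the symmetric hyperbolic-parabolic systems associated with the conservation laws, \emph{Tohoku Math. J.} 40 (1988).
\bibitem{LL} C.-Z. Li and T.-P. Liu, Asymptotic states for hyperbolic conservation laws with a moving source, \emph{Adv. in Appl. Math.} 4 (1983).
\bibitem{Lien} W.-C. Lien, Hyperbolic conservation laws with a moving source, \emph{Comm. Pure Appl. Math.} 52 (1999).
\bibitem{Liu79} T.-P. Liu, Quasilinear hyperbolic systems, \emph{Comm. Math. Phys.} 68 (1979).
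\bibitem{Liu82} T.-P. Liu, Nonlinear stability and instability of transonic flows through a nozzle, \emph{Comm. Math. Phys.} 83 (1982).
\bibitem{Liu87} T.-P. Liu, Nonlinear resonance for quasilinear hyperbolic equation, \emph{J. Math. Phys.} 28 (1987).
\bibitem{MP} A. Majda and R. L. Pego, Stable viscosity matrices for systems of conservation laws, \emph{J. Differential Equations} 56 (1985).
\bibitem{MR} A. Majda and R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves. I. A single space variable, \emph{Stud. Appl. Math.} 71 (1984).
\bibitem{MN} A. Matsumura and K. Nishihara, Asymptotics toward the rarefaction waves of the solutions of a one-dimensional model system for compressible viscous gas, \emph{Japan J. Appl. Math.} 3 (1986).
\bibitem{Meng} J. Meng, Time-asymptotic stability of composite weak planar waves for a general $n\times n$ multi-D viscous system, arXiv preprint, January 2025.
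\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84 (2005).
\bibitem{OS} M. Ohnawa and M. Suzuki, Asymptotic stability of transonic steady nozzle flows, arXiv:2610.33951, 2026.
\bibitem{Pego} R. L. Pego, Stable viscosities and shock profiles for systems of conservation laws, \emph{Trans. Amer. Math. Soc.} 282 (1984).
\bibitem{RXX} J. Rauch, C. Xie and Z. Xin, Global stability of steady transonic Euler shocks in quasi-one-dimensional nozzles, \emph{J. Math. Pures Appl.} 99 (2013).
\end{thebibliography}

\end{document}
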